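# The Price of Decentralization in Reconfiguring a Swarm of Labeled Robots

Claude

*Autonomous unpublished manuscript*

**Abstract.** A swarm of $n$ labeled robots on the grid has to reach a target configuration by parallel, collision-free moves. If no robot is more than $d$ units from its target, a central planner needs only $O(d)$ steps, and for configurations of sufficiently large constant scale it can also keep the swarm connected. Fekete, Kramer, Rieck, Scheffer, and Schmidt asked how far such *constant stretch* schedules can be decentralized.

We show that the answer depends on the side length $w$ of the largest fully occupied square. (1) Every collision-free protocol with local communication needs $\Omega(w)$ rounds on some instance that is solvable in two steps. For a solid square this is $\Omega(\sqrt n)$, even with randomization, global coordinates, unbounded messages, and no connectivity constraint. (2) For scaled configurations, connected reconfiguration with constant stretch is possible if each robot knows the instance within distance $O(d+w)$. (3) Robots that lack this view and talk only to the robots they touch can reconfigure a scaled, connected swarm in $O(d+w)$ rounds, which is optimal.

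## 1 Introduction

In coordinated motion planning, many robots move simultaneously to individual targets, and the goal is a small completion time, or *makespan*. The largest distance $d$ between a robot and its target is an obvious lower bound. Demaine et al. [6] showed that $O(d)$ steps suffice on a rectangular grid, even if every cell is occupied. In other words, the *stretch* is constant. Fekete et al. obtained constant stretch for scaled swarms that must stay connected, first for unlabeled robots [7] and then for labeled ones [9].

These schedules come from a planner that sees the whole instance. In a large swarm, however, information travels from robot to robot, and collecting it in one place can take far longer than $d$ steps. The schedules do look local: they work on tiles of side $O(d)$, and each robot visits only a few tiles. Accordingly, the authors of [9] close their paper with the problem of decentralizing both computation and motion control, and suggest distributed flow algorithms for coordinating the tiles. This leaves two questions.

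1. Can constant stretch be achieved without a central planner?
2. If not in general, how much must each robot know, and how fast can a connected swarm reconfigure on its own?

### 1.1 Our contributions

We answer both questions in terms of the *thickness* $w$, the side length of the largest fully occupied square in the start or target configuration.

1. Decentralized constant stretch is impossible in general. If robots initially know the instance within distance $R$, then for every shape of thickness $w$, the worst-case makespan $M$ on instances solvable in two steps satisfies $M+R=\Omega(w)$ (Theorem 5). In the fully packed squares of [6], the bound is $\Omega(\sqrt n)$ even for protocols that may fail with small constant probability (Theorem 8).
2. For scaled, connected swarms, a view of radius $O(d+w)$ suffices for makespan $O(d)$, with no communication at all (Theorem 12).
3. A scaled swarm can acquire this view in $O(d+w)$ rounds by contact alone, while staying connected. Hence its optimal decentralized makespan is $\Theta(d+w)$ (Theorem 17).

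Thus scale has two opposite effects. Some scale is needed for constant stretch under connectivity [9], but a swarm of scale $c$ has decentralized stretch $\Omega(c)$ in the worst case.

### 1.2 Related work

The closest work is [6, 7, 9]. We take from it the use of tiles, scaffolds, donor tiles, and disjoint pushing paths through the concentric layers of a tile. These papers split the flow between tiles into small integral subflows by a global computation. We replace that step by local rounding. Centralized results are also known for higher dimensions [13] and for polyomino domains [8].

Wang and Rubenstein [12] give a decentralized algorithm for grids without narrow passages, with a constant-factor guarantee on travel distance. Locality-sensitive packet routing on meshes [5] allows several packets per node, whereas our lower bound rests on each cell holding only one robot. Aono [3] proves lower bounds for restricted cellular machines that solve an exact-arrival variant of path finding, by counting transcripts. Our bound does not limit the amount of data exchanged.

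Our model is the analogue for moving robots of Linial's LOCAL model [11]. Quantities that are conserved across cuts underlie locality lower bounds for grid coloring [4a] and the index theory of cellular automata [10]. Lemma 6 adapts the linearity test of Blum, Luby, and Rubinfeld [4b]. Scaffolds on tiles of doubling size were used by Aloupis et al. [2] for crystalline robots.

### 1.3 Preliminaries

We use the motion model of [9]. A *configuration* places $n$ labeled robots on distinct cells of $\mathbb Z^2$, and its *silhouette* is the set of occupied cells. In one step, each robot stays or moves to one of its four adjacent cells. Two robots *collide* if they arrive at the same cell or swap cells. A *schedule* is a sequence of collision-free steps. It is *stable* if all its silhouettes are connected. Schedules can be reversed.

An *instance* is a pair $(C_s,C_t)$ of start and target configurations. Its *diameter* is the largest Manhattan distance between a robot's start and target. All other distances are in the $L_\infty$ metric, and the *extent* of a configuration is the largest distance between two of its robots. The *scale* of a configuration is the largest $c$ such that its silhouette is a union of blocks of some $c\times c$ grid. An instance is connected, or has scale at least $c$, if this holds for both of its configurations.

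**Protocols.** The *record* of a robot consists of its start and target coordinates, and we name robots by their start cells. In a protocol with *view radius* $R$, each robot initially knows the records of all robots that start within distance $R$ of it. All robots also know common upper bounds $d\ge1$ and $w$ on the diameter and the thickness.

In each synchronous round, a robot exchanges messages with all robots within a constant range $r$, computes, and makes at most one move. Messages and computation are unrestricted. A randomized protocol has a random seed that all robots can read. The makespan is the last round in which a robot moves, and it is infinite if the robots do not come to rest in $C_t$. In a *contact protocol*, $R=0$ and only adjacent robots communicate.

We use three known results.

**Lemma 1** (Demaine et al. [6]). *Two configurations of the same robots in an $n_1\times n_2$ rectangle with $n_1\ge3$ and $n_2\ge2$ can be transformed into each other, inside the rectangle, in $O(n_1+n_2)$ steps.*

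**Lemma 2** (Alon, Chung, and Graham [1]). *Every permutation of the vertices of an $m$-vertex tree can be realized in at most $3m$ rounds, each of which swaps the endpoints of the edges of a matching.*

**Lemma 3** (Fekete et al. [9]). *There is a constant $c_0$ such that every connected instance of scale at least $c_0$ and diameter $d$ has a stable schedule of makespan $O(d)$.*

The lower bounds use only the following property of protocols. To have runs defined in all cases, we let colliding robots pass through each other.

**Observation 4.** *The first $T$ moves of a robot are determined by the seed and the records of the robots that start within distance $H=R+(r+2)T$ of it.*

*Proof.* By induction, the robots on a cell after round $t$, and their memories, are determined by the seed and the initial contents of the cells within distance $(r+1)t$. A robot stays within distance $T$ of its start. ∎

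## 2 Lower bound on decentralized stretch

**Theorem 5.** *Let $S$ be a silhouette that contains a $w\times w$ square. Let $\mathcal I$ be the set of instances of diameter at most $2$ whose start and target silhouettes are a common translate of $S$. Consider a randomized protocol with view radius $R$ that almost surely avoids collisions on $\mathcal I$. Then on some instance in $\mathcal I$ that is solvable in two steps without changing the silhouette, its expected makespan $M$ satisfies $M+R=\Omega(w)$.*

The protocol may depend on $S$, and it need not keep the swarm connected.

The idea is to let three distant streams of robots cross a line, with net amounts $a$, $b$, and $-a-b$. If there is no empty cell nearby, their net crossings must cancel in every single round. The streams cannot communicate in time, which forces the crossing in each round to be an affine function of the amount. The slopes are integers and sum to $1$ over all rounds, so some round has slope at least $1$. This exceeds the capacity of a stream.

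### 2.1 The instances

Fix $T\ge1$, and let $H\ge\max\{T,2\}$ be as in Observation 4. An instance is *idle* if every robot starts at its target. Consider an idle instance with a fully occupied square $Q$ of side $200H$. For the description, choose coordinates such that $Q$ contains all cells within distance $2H$ of
$$K=[0,170H]\times[-90H,90H].$$

For integers $a\in[-20H,20H)$ and $b\in[20H,60H)$, we mark columns in three *lanes*.

- In the lane $(0,80H]$, the columns $1,\dots,a+b$ get a *down* mark.
- In the lane $(90H,100H]$, column $90H+\lceil i/2\rceil$ gets a mark for each $i=1,\dots,|a|$. These marks are *up* if $a>0$ and *down* if $a<0$.
- In the lane $(110H,170H]$, the columns $110H+1,\dots,110H+b$ get an *up* mark.

There are $k=b+\max\{a,0\}<80H$ marks of each kind, and all down marks lie to the left of all up marks. Let $x_1\le\dots\le x_k$ be the down marks and $x'_1\ge\dots\ge x'_k$ the up marks. Let $Z_j$ be the boundary cycle of the rectangle
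$$[x_j,x'_j]\times[-90H+j,\;90H-j].$$
No column has more than two marks, so $Z_{j+2}$ lies strictly inside $Z_j$.

Rotate all odd-numbered cycles counterclockwise by one cell, and then all even-numbered ones. This is a schedule of two steps that preserves the silhouette. Its result is the target configuration of the instance $I(a,b)$.

Only records of robots that start in $K$ differ from the idle instance. A robot that starts in a row $|y|\le2H$ has a vertical displacement, equal to the number of up marks minus the number of down marks of its column.

### 2.2 Conservation forces linearity

**Lemma 6.** *Let $I,J$ be intervals of $m$ integers each, where $4$ divides $m$. Let $\alpha,\beta,\gamma$ be maps into $\mathbb Z^T$ such that $\alpha(a)+\beta(b)+\gamma(a+b)$ is constant on a set of "good" pairs that misses at most $m^2/100$ pairs of $I\times J$. Then there is $g\in\mathbb Z^T$ with the following property. For each $u=1,\dots,3m/4$, there is an $a$ such that both $a$ and $a+u$ are first coordinates of good pairs and*
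$$\alpha(a+u)-\alpha(a)=ug.$$

*Proof.* Fix $u$, and consider the pairs $(a,b)$ with $a,a+u\in I$ and $b,b+u\in J$. For all but $2m^2/100$ of them, both $(a+u,b)$ and $(a,b+u)$ are good. In that case,
$$\alpha(a+u)-\alpha(a)=\beta(b+u)-\beta(b).$$
There are at least $m/4$ choices of $b$, so for one of them at most $8m/100$ values of $a$ are exceptions. Let $g_u$ be the right-hand side for this $b$.

If $u+1\le3m/4$, at least $m/4>24m/100$ values of $a$ satisfy $a,a+u+1\in I$. Choose one such that $a$ is not an exception for $u$ or $u+1$, and $a+u$ is not an exception for $1$. This gives $g_{u+1}=g_u+g_1$. Hence $g_u=ug_1$, and any $a$ that is not an exception for $u$ is as required. ∎

**Lemma 7.** *Fix the seed. Suppose that during the first $T$ rounds on the idle instance, there is no collision and $Q$ stays fully occupied. Then the protocol fails to solve more than $1\%$ of the instances $I(a,b)$ without collisions within $T$ rounds.*

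*Proof.* Call $(a,b)$ good if $I(a,b)$ is solved in this way, and suppose that at least $99\%$ of the pairs are good.

Call a robot *affected* if it starts within distance $H$ of $K$. All other robots move as in the idle run, and affected robots stay in $Q$. In the idle run, at each time $t\le T$, the affected robots occupy exactly those cells of $Q$ that the other robots leave free. By counting, they occupy the same cells in every collision-free run. Therefore the net number of robots that cross the line $y=1/2$ upward in round $t$ is the same for all good pairs.

Every crossing robot starts in a row $|y|\le H$. For each lane, form the group of robots that start in these rows, within horizontal distance $H$ of the lane. Robots in these rows that belong to no group move as in the idle run. The lanes are separated by $10H$ columns, so the trajectories of the middle, right, and left groups depend only on $a$, $b$, and $a+b$, respectively.

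Let $\alpha_t(a)$, $\beta_t(b)$, and $\gamma_t(a+b)$ be the net upward crossings of these groups in round $t$. Then $\alpha(a)+\beta(b)+\gamma(a+b)$ is constant on good pairs. Let $g$ be the vector given by Lemma 6 for $m=40H$.

If $a$ is the first coordinate of a good pair, then
$$\sum_{t=1}^T\alpha_t(a)=a\qquad\text{and}\qquad|\alpha_t(a)|\le14H\ \text{ for all }t.$$
The equation holds because all robots of the middle group end at their targets. The inequality holds because they stay within $14H$ columns, and in each round at most one robot crosses the line in each column.

For $u=1$, the equation shows that the entries of $g$ sum to $1$. They are integers, so the entry for some round $t$ is at least $1$. For $u=30H$, we then obtain
$$30H\le\alpha_t(a+u)-\alpha_t(a)\le28H,$$
a contradiction. ∎

### 2.3 Finding a square without vacancies

A protocol might spread empty cells through the swarm as a precaution. The following count limits this. Suppose that a square of side $L$ is initially full and no collision occurs. Robots that start outside its $T$ outer layers cannot leave it within $T$ rounds. Hence it contains at most $4TL$ empty cells at each time, and
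$$\text{at most }4T^2L\text{ of its cells are ever empty in the first }T\text{ rounds.}\tag{1}$$

*Proof of Theorem 5.* We may assume that $w$ is large and $R\le w/600$. Let $T=\lfloor w/(600(r+2))\rfloor$, so that $H\le w/300$. Fix a $w\times w$ square in $S$ and call it the *core*.

For a given seed, assign to each cell $p\in\mathbb Z^2$ the trajectory of length $T$ that the robot starting at $p$ follows in an idle instance whose core contains all cells within distance $H$ of $p$. By Observation 4, the choice of this instance does not matter. This defines a motion of the fully occupied plane.

Two trajectories can collide only if they start within distance $2T$ of each other. In that case they occur together in one idle instance of $\mathcal I$. There are countably many pairs, so the motion of the plane is almost surely collision-free.

Split a square of side $200H\ell$ into $\ell^2$ squares of side $200H$. By (1), at most $800HT^2\ell$ of them ever contain an empty cell. For large $\ell$, one of them, $Q$, therefore stays full with probability at least $1/2$.

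Translate $S$ so that its core contains all cells within distance $2H$ of $Q$. On this idle instance, every robot that can reach $Q$ moves as in the motion of the plane. Thus Lemma 7 applies with probability at least $1/2$. It follows that some $I(a,b)$ has makespan greater than $T$ with probability greater than $1/200$. Its expected makespan is at least $T/200=\Omega(w)$. ∎

The proof also works if robots can read labels from $\{1,\dots,n\}$: number the robots of the core by their coordinates modulo $w$.

Constant stretch remains impossible if the protocol knows the exact position of the swarm and is allowed to fail.

**Theorem 8.** *Let $S$ contain a $w\times w$ square. Suppose that a protocol with view radius $R$ solves each instance of diameter at most $2$ with start and target silhouette $S$ within $T\ge1$ rounds, with probability at least $199/200$. Then $T(T+R)=\Omega(\sqrt w)$. If $S$ is a square that the robots may not leave, then $T+R=\Omega(\sqrt n)$.*

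*Proof.* Suppose that $HT\le\sqrt w/1600$. The core contains at least $(w/400H)^2$ disjoint squares of side $200H$. By (1), at least three quarters of them stay full in any collision-free idle run. So Lemma 7 applies to one of them with probability at least $1/2$. Some instance then has failure probability greater than $1/200$, a contradiction.

If the robots are confined to $S$, no cell of $S$ becomes empty in a collision-free run. The same contradiction then arises whenever $200H\le\sqrt n$. ∎

## 3 Preparing global movement within tiles

We now turn to upper bounds. Let $s\ge s_0:=2^{35}$ be a power of two. We do not optimize constants.

We use a brick pattern of $s\times s$ *tiles*
$$A_{i,j}=iu+jv+[0,s)^2,\qquad u=(s,0),\quad v=(s/2,s).$$
Each tile has six *neighbors*, at offsets $\pm u$, $\pm v$, and $\pm(u-v)$. Distinct tiles that are not neighbors have distance greater than $s/2$.

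A tile consists of concentric *layers*. The outermost layer is its *rim*, and the outer two form its *frame*, which has fewer than $8s$ cells. The *load* of a tile is its number of robots. A tile is *framed* if its frame is occupied and its robots form a connected set. A schedule is *safe* for a tile if the rim stays occupied and the robots in the tile stay connected. Safe changes to any number of tiles keep a connected swarm connected.

A *push* takes a simple path in which only the last cell is empty, and advances all robots on it in one step. It vacates the first cell and fills the last.

### 3.1 Reconfiguring a tile

The *standard silhouette* of a given load consists of the frame and an initial segment of the other cells, taken row by row from the bottom left. The next lemma is a variant of the local reconfiguration theorem of [9]. We prove it because we need it to be safe and confined to one tile.

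**Lemma 9.** *Any two framed arrangements of the same robots in a tile can be transformed into each other safely, inside the tile, in $O(s)$ steps.*

*Proof.* By reversibility, it suffices to reach the standard silhouette $Y$ and to realize any permutation on it. In the first two parts, robots, rows, and columns refer to the area inside the rim.

*Compaction.* Repeatedly move down, all at once, the robots that have an empty cell somewhere below them. We claim that the robots together with the left, bottom, and right sides of the rim stay connected. This holds initially, since the second layer is full.

Resting robots are connected to the bottom. Each component of moving robots touches a resting robot or one of the three sides, and this contact must be horizontal. The cell below the touched cell is also a resting robot or part of these sides, so the contact persists. This proves the claim.

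After at most $s$ steps, all columns stand on the bottom. Now apply the same procedure toward the left. The result has left-aligned rows whose lengths do not increase from bottom to top.

*Leveling.* Let $h$ be the number of complete rows that the robots could fill. Call a column *high* if it extends above row $h$. Call one of the rows $1,\dots,h$ *short* if it is not full. If there is a short row, there is a high column.

Pair the $i$th high column from the left with the $i$th short row from the bottom, for as many $i$ as possible. For each pair, push from the top of the column down to the row, and then right to its first empty cell. These L-shaped paths are nested and disjoint, so all pushes take one step together.

The rows $1,\dots,h$ stay left-aligned, and high columns stay free of gaps. Each step shortens all high columns or lengthens all short rows. Hence the rows $1,\dots,h$ are full after at most $2s$ steps.

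*Completion.* Let $Z$ consist of the rim and the full rows at the bottom of $Y$. Then $Z$ is occupied and $|Y\setminus Z|\le4s$. While $Z\ne Y$, choose $y\in Y\setminus Z$ adjacent to $Z$. If $y$ is empty, take a spanning tree of the occupied cells with $Z$ contracted, and push from a leaf other than $Z$ to $y$. Then add $y$ to $Z$. Each of these pushes is safe.

*Permutation.* Let $P$ be the rectangle formed by the full rows of width $s$ at the bottom of $Y$. Let $P'$ be the union of $Y\setminus P$ and the frame. Then $|P'|\le9s$ and $|P\cap P'|\ge2s$. Lemma 1 realizes any permutation of $P$ in $O(s)$ steps.

The set $P'$ has a spanning tree in which each edge lies in an occupied $2\times3$ or $3\times2$ rectangle. The edges of a matching in this tree split into $O(1)$ classes with disjoint rectangles, so Lemma 1 performs the corresponding swaps in $O(1)$ steps. By Lemma 2, any permutation of $P'$ takes $O(s)$ steps.

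Split the robots destined for $P'\setminus P$ into four batches of size at most $2s$. For each batch, first permute $P$ to bring the whole batch into $P'$. Then permute $P'$ to place it, leaving earlier batches fixed. A final permutation of $P$ places all remaining robots. None of these operations changes the silhouette. ∎

Between operations, we keep every framed tile in its standard silhouette, with the robots sorted by name. The state of such a tile is then determined by its set of robots.

### 3.2 Exchange between two tiles

**Lemma 10** (Handover). *In a connected configuration, let $A$ be a framed tile and $B$ a neighbor of it. Let $X$ be a set of robots in $A$ such that $A$ has at least $8s$ other robots and $B$ has at least $|X|$ empty cells. Then a stable schedule of $O(s+|X|)$ steps inside $A\cup B$ moves $X$ to $B$, and no other robot changes its tile. The schedule is safe for $A$ and only adds cells to the silhouette in $B$. If $B$ was framed or $|X|\ge8s$, then $B$ ends up framed.*

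*Proof.* Fix adjacent rim cells $p\in A$ and $p'\in B$. Perform $|X|$ pushes. Each starts at the last occupied non-frame cell of the standard silhouette in $A$, runs inside $A$ to $p$, and crosses to $p'$. It then follows a shortest path to an empty cell of $B$, staying within the frame as long as the frame is incomplete.

Each push moves one robot from $A$ to $B$, and none returns. The initial cells of these $|X|$ robots do not depend on the labeling, so we first place $X$ on them by Lemma 9. Once the frame of $B$ is full, connectivity of the swarm implies that $B$ is framed. ∎

Handovers on disjoint pairs of tiles can run in parallel.

### 3.3 Exchange between all tiles

A handover needs room in the receiving tile. Full tiles have to send and receive simultaneously. Set
$$q=s/256,\qquad N=512s.$$

Let $\mathcal A$ be a set of framed tiles. Suppose that each of their robots either stays in its tile or is to move to a specified neighbor in $\mathcal A$. A *timetable* consists of integers $F_t(A,B)$, for $t=0,\dots,N$ and all ordered pairs of neighbors in $\mathcal A$, with three properties.

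- $F_0(A,B)=0$, and $F_N(A,B)$ is the number of robots that are to move from $A$ to $B$.
- $0\le F_t(A,B)-F_{t-1}(A,B)\le q$.
- For each $t$, moving $F_t(A,B)$ robots for all pairs leaves every load at most $s^2$.

**Lemma 11.** *If at least $8s$ robots stay in each tile and a timetable is given, then all robots can be moved to their specified tiles in $O(s)$ steps, safely for all tiles. The motion in a tile depends only on its robots, the robots that enter it, and the timetable entries that involve it.*

*Proof.* Two neighbors share a boundary segment of length $s/2$ that runs, in each of them, from a corner to the midpoint of a side. For tiles in the same row, take the lower half of their common side. On each such segment, fix two *ports* of length $q$, one at distance $s/8$ from each end, and use one for each direction. The twelve ports of a tile are more than $30q$ away from each other, from the corners, and from the midpoints of the sides.

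At time $t$, robots cross from $A$ to $B$ at the first $F_t(A,B)-F_{t-1}(A,B)$ positions of the corresponding port. Split the $N$ times into $N/q=O(1)$ *periods* of length $q$. For one tile and one period, we describe a framed initial silhouette and a safe motion with exactly these arrivals and departures. We ignore labels at first.

*Case 1: The initial load is below $s^2/2$.* At each port position, reserve a straight queue that consists of the two frame cells and the next $q$ cells inward. Fill the frame. In each outgoing queue, put as many robots directly behind the frame as will depart there during the period. This is possible because at least $8s$ robots stay.

Put the remaining robots on unreserved cells, connected to the frame. There is room, since only $12q^2$ cells outside the frame are reserved. A departure shifts its queue outward, and an arrival shifts its queue inward.

*Case 2: The initial load is at least $s^2/2$.* Keep the outer $6q$ layers full. They have at most $24qs<s^2/2-6q^2$ cells. The area inside them is filled by columns that stand on these layers. Its middle $6q$ columns form a *reservoir* that is filled row by row, and the other columns never change.

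The load varies by at most $6q^2$ during the period and never exceeds $s^2$. The reservoir has $6q(s-12q)\ge6q^2$ cells. We can therefore choose the contents of the other columns so that the reservoir absorbs all changes of the load.

Consider a step with $i\le6q$ arrivals and $o\le6q$ departures. The rim cells of the arrivals are *sources*, and those of the departures are *sinks*. If $o>i$, the last $o-i$ occupied reservoir cells are further sources. If $i>o$, the cells below the next $i-o$ empty reservoir cells are further sinks. This gives $k=\max\{i,o\}\le6q$ sources and equally many sinks.

Each source and each sink lies on an occupied straight *spoke* that meets all $6q$ outer layers. For a port cell, the spoke consists of $6q$ cells leading inward. For the other cells, it leads down to the rim. The spokes are pairwise disjoint.

Any set of fewer than $k$ cells misses a source spoke, a sink spoke, and one of the $6q$ layers. It therefore does not separate the sources from the sinks. By Menger's theorem, the occupied cells contain $k$ disjoint paths from the sources to the sinks.

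Advance all robots along these paths. The robot at a sink leaves through its port or moves up into the reservoir, and arriving robots take the places of those at the port sources. There is no collision, and the silhouette changes only in the reservoir.

*Labels.* An arriving robot cannot reach another port within $q$ steps. So all robots that depart during a period were in the tile when it began, on cells that do not depend on the labeling. Before each period, use Lemma 9 to create the initial silhouette with the right robots on these cells. Let the robots for each port depart in the order of their names, so that both tiles agree on who crosses where and when. Each period takes $O(s)$ steps. ∎

## 4 Schedules of constant stretch from local views

Set $\mu=2^{20}$ and $\kappa=2^{11}\mu$, so that $s_0=16\kappa$. Let $c^*=\max\{c_0,5s_0\}$.

**Theorem 12.** *There is a deterministic protocol with view radius $O(d+w)$ that sends no messages and produces a stable schedule of makespan $O(d)$ on every connected instance of scale at least $c^*$, diameter at most $d$, and thickness at most $w$.*

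### 4.1 Overview of the protocol

We define a single global schedule in which each robot can compute its own trajectory from its view. All choices are made by fixed rules from the data on which they are said to depend. Every operation is padded to a duration that depends only on $s$.

- **Phase 1: Preprocessing.** Choose the tile size and the active tiles.
- **Phase 2: Scaffold construction.** Frame all active tiles.
- **Phase 3: Flow rounding.** Spread the flow between tiles evenly over time, and round it by sending the errors to nearby empty cells.
- **Phase 4: Flow realization.** Turn the rounded flow into a timetable and execute it.
- **Phase 5: Scaffold deconstruction.** Reverse the scaffold construction of the target.

### 4.2 Phase 1: Preprocessing

Let $s$ be the smallest power of two with $s\ge\max\{s_0,64d\}$. Since $C_s$ is connected, a view of radius $5s$ tells each robot whether the extent of $C_s$ is at most $s$. If it is, all robots know the whole instance, and they follow the same schedule from Lemma 3.

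Otherwise, both configurations have extent greater than $s-2d>s/8$. Let $\mathcal A$ be the set of tiles within distance $2d$ of $C_s$, and call these tiles *active*. Every tile that meets $C_s$ or $C_t$ is active. Every active tile is within distance $3d\le s/16$ of both configurations.

### 4.3 Phase 2: Scaffold construction

**Lemma 13.** *Let $C$ be connected, with scale at least $c^*$ and extent greater than $s/8$. Let $\mathcal A$ be a set of tiles within distance $s/16$ of $C$ that includes all tiles meeting $C$. There is a stable schedule of $O(s)$ steps after which exactly the tiles in $\mathcal A$ are occupied, and:*

1. *each of them is framed and has load at least $\mu s$;*
2. *each robot is in a tile within distance $3s/16$ of its cell in $C$;*
3. *each tile has given away at most $6\mu s$ robots, and only tiles of initial load below $7\mu s$ have received any, namely $\mu s$ each.*

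*Each robot changes its tile at most once. The motion in a tile depends only on $C$ and $\mathcal A$ within three neighbor steps of that tile.*

*Proof.* Call a tile of $\mathcal A$ *rich* if its initial load is at least $7\mu s$, and *poor* otherwise. Every robot of $C$ lies in an occupied $\kappa\times\kappa$ square.

*Rich tiles frame themselves.* Call a non-frame cell of a rich tile *spare* if both its coordinates are odd, and it and its eight surrounding cells are occupied in $C$. The surrounding cells are not spare and form a cycle. Hence vacating spare cells disconnects neither the swarm nor any component within the tile.

Every robot outside the four outer layers is within distance $2$ of a spare cell. So there are at least $(7\mu-16)s/25\ge9s$ spare cells.

Let $D$ be the frame together with an even row of the tile that contains a robot. This set is connected, has at most $9s$ cells, and contains no spare cell. Every component of robots within the tile meets $D$, because it either meets the rim or is the whole swarm. As long as $D$ has an empty cell, we can therefore push from an occupied spare cell to $D$, and along $D$ to an empty cell. All rich tiles do this in parallel, and they are framed after at most $9s$ steps.

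*Poor tiles find donors.* Let $A$ be poor, and let $p$ be a cell of $C$ within distance $s/16$ of $A$. Some path in $C$ leads from $p$ to distance greater than $s/16$. Choose cells on it at distances $0,2\kappa,4\kappa,\dots$ from $p$, up to $s/16$. There are at least $s/(32\kappa)$ of them, and their occupied $\kappa\times\kappa$ squares are disjoint.

Thus $C$ has at least $\kappa s/32=64\mu s$ robots within distance $s/8+\kappa\le3s/16$ of $A$. They lie in $A$ and its six neighbors, so one of these tiles contains at least $7\mu s$ of them. That tile is rich, so it is not $A$. Let the *donor* of $A$ be its first neighbor that contains at least $7\mu s$ robots whose cells in $C$ are within distance $3s/16$ of $A$.

Treat the six directions in turn. Each donor hands $\mu s$ of these robots to its recipient in that direction, if it has one, by Lemma 10. The pairs for one direction are disjoint. A donor has at most six recipients, so it always has enough suitable robots, and it keeps at least $\mu s$ robots. This proves the three properties.

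The motion in a poor tile depends on its donor, on the donor's other recipients, and on the neighbors from which those choose their donors. All these tiles are within three steps. For a rich tile, two steps suffice. ∎

Apply Lemma 13 to $C_s$ and to $C_t$, with the same set $\mathcal A$. Let $\sigma(\rho)$ and $\tau(\rho)$ be the resulting tiles of a robot $\rho$. Their distance is at most $3s/8+d<s/2$, so they are equal or neighbors. Phase 2 executes the schedule for $C_s$.

### 4.4 Phase 3: Flow rounding

Rounding may require traffic between tiles that no robot wants to travel between. For this purpose, each active tile $A$ selects a *crew* of $\mu s/8$ robots with $\sigma(\rho)=A$, preferring those with $\tau(\rho)=A$. Call $A$ *settled* if $\tau(\rho)=A$ for its whole crew.

For now, each crew is to stay in its tile, and every other robot $\rho$ is to move to $\tau(\rho)$. Let $f(A,B)$ be the number of robots that are to move from $A$ to $B$. Let $m_0$ and $m_1$ be the loads before and after these moves. All these quantities are zero outside $\mathcal A$.

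Group all tiles $A_{i,j}$ into *districts* according to $(\lfloor i/k\rfloor,\lfloor j/k\rfloor)$, where $k=\lceil6(w+1)/s\rceil$. Each district is adjacent to six others.

**Lemma 14.** *In an active tile $A$ that is not settled, the crew and the robots with $\tau(\rho)=A$ number at most $s^2/2$ together. Moreover, for $i=0,1$:*

1. *the sum of $s^2-m_i(A)$ over the tiles of any district is at least $6$;*
2. *every active tile $A$ with an inactive neighbor has $m_i(A)\le s^2-78$.*

*Proof.* Let $A$ be active and not settled, and consider the robots with $\tau(\rho)=A$. At most $\mu s$ of them have their target outside $A$. At most $4ds$ have their target inside $A$ and their start outside. Among those that start in $A$, at most $6\mu s$ have $\sigma(\rho)\ne A$, and the others belong to the crew. Including the crew, this gives at most $4ds+8\mu s\le s^2/2$ robots.

In a settled tile, $m_1$ counts only robots with $\tau(\rho)=A$. With Lemma 13, we obtain for all tiles
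$$m_0(A)\le\max\{|C_s\cap A|,\,s^2/2\},\qquad m_1(A)\le\max\{|C_t\cap A|,\,s^2/2\}.\tag{2}$$

A district contains a $ks/2\times ks$ rectangle, and hence six disjoint squares of side $w+1$. So it has at least six empty cells in each of $C_s$ and $C_t$. If $A$ has an inactive neighbor, then at least $s/2$ cells of $A$ are adjacent to that neighbor, and they are empty in both configurations. Both claims now follow from (2). ∎

A *flow* is an antisymmetric real function $G$ on pairs of neighboring tiles. The load of $A$ under $G$ is $m_0(A)-\sum_BG(A,B)$. Let $\varphi(A,B)=f(A,B)-f(B,A)$. For $\lambda\in[0,1]$, the loads under $\lambda\varphi$ are $(1-\lambda)m_0+\lambda m_1\le s^2$. These fractional flows are thus feasible and known locally. It remains to make them integral, and this is where the empty cells are needed.

**Lemma 15.** *For each $\lambda\in[0,1]$, there is an integer flow $G$, nonzero only between active tiles, such that $|G-\lambda\varphi|<13$ on every edge and all loads under $G$ are at most $s^2$. Its value on an edge depends only on $\lambda$ and on $\mathcal A$, $m_0$, and $\varphi$ at the districts of the two endpoints.*

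*Proof.* We first allow flow between all tiles, and impose no lower bound on loads.

*Between districts.* List the edges from one district to an adjacent one as $e_1,e_2,\dots$ along their border. On either side, the endpoints advance along a path of tiles. Put
$$x_i=\lambda\sum_{j\le i}\varphi(e_j),\qquad G(e_i)=\lfloor x_i\rfloor-\lfloor x_{i-1}\rfloor.$$
The error on each edge, and the total error of each initial segment of the list, is less than $1$ in absolute value.

*Within a district.* Fix these border values, and start with $\lambda\varphi$ on the internal edges. For each of the six borders, pass the accumulated error from each tile of the border path to the next. This changes each edge of the path by less than $1$. It cancels the effect of that border on all loads, except for a change of less than $1$ at the last tile.

The total excess of the loads over $s^2$ is now less than $6$. By Lemma 14(1), the total load of the district is at most its total capacity. We can therefore send the excess along simple paths within the district to tiles that have room. This changes each edge by less than $6$.

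We obtain a real flow $G'$ with $|G'-\lambda\varphi|<12$ and all loads at most $s^2$. The constraints $\lfloor G'\rfloor\le G\le\lceil G'\rceil$ on the internal edges, together with the load bounds, form a feasible network flow problem with integer data. Choose an integer solution. It satisfies $|G-\lambda\varphi|<13$.

*Inactive tiles.* Finally, set $G=0$ on all edges at inactive tiles. Since $\varphi=0$ there, the error bound persists. Among active tiles, only those with an inactive neighbor change their load. By Lemma 14(2), their new load is at most $(s^2-78)+6\cdot13=s^2$. ∎

Let $G_0=0$ and $G_N=\varphi$. For $0<t<N$, let $G_t$ be the flow from Lemma 15 with $\lambda=t/N$.

### 4.5 Phase 4: Flow realization

The flows $G_t$ need not be monotone in $t$. To obtain a timetable, each active tile additionally sends $28N$ of its crew members to each active neighbor. At least $\mu s/8-168N\ge8s$ crew members stay.

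For each pair of active neighbors, fix an order $(A,B)$ and set
$$F_t(B,A)=\Big\lfloor\frac tN f(B,A)\Big\rfloor+28t,\qquad F_t(A,B)=F_t(B,A)+G_t(A,B).$$
These values are correct for $t=0$ and $t=N$. In both directions, $F_t$ differs from $tf/N+28t$ by less than $14$. Each increment therefore lies between $0$ and $s^2/N+56=q/2+56\le q$. The loads at time $t$ are those under $G_t$. So $F$ is a timetable, and we execute it by Lemma 11.

Next, the crew members return to their own tiles. This is a second application of Lemma 11, with the timetable $F_t=28t$ for all ordered pairs, which keeps all loads constant.

Finally, each crew member $\rho$ with $\tau(\rho)\ne\sigma(\rho)$ is handed over to $\tau(\rho)$. This takes twelve rounds of handovers on disjoint pairs, two for each direction. We check the conditions of Lemma 10.

- A settled tile $A$ only ever holds robots with $\tau(\rho)=A$, and any other tile holds at most $s^2/2$ robots by Lemma 14. So there is always room.
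- Each tile $A$ keeps its robots with $\tau(\rho)=A$ that belong to no crew. There are at least $\mu s-7\mu s/8\ge8s$ of them.

### 4.6 Phase 5: Scaffold deconstruction

Every robot $\rho$ is now in $\tau(\rho)$, and all active tiles are framed. By Lemma 9, we reach the configuration that Lemma 13 produces from $C_t$. We then run that schedule backward.

*Proof of Theorem 12.* Each phase is stable and takes $O(s)=O(d)$ steps.

The motion in a tile depends only on $C_s$ and $C_t$ within $O(1)$ districts of it, that is, within distance $O(ks)=O(d+w)$. A robot whose target lies in this area starts within distance $d$ of the area. Each robot changes its tile $O(1)$ times. Hence its whole trajectory is determined by the records within distance $O(d+w)$ of its start. ∎

## 5 Acquiring a view by contact

Passing messages through the swarm does not by itself provide the view that Theorem 12 needs. Two robots can be close in the plane while every path between them in the swarm is very long. The swarm therefore builds temporary shortcuts, and uses each view to acquire one of twice the radius.

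**Lemma 16.** *For every $R\ge1$, there is a deterministic contact protocol that runs for $O(R)$ rounds on any connected start configuration of scale at least $c^*$. Its schedule is stable and ends in the start configuration. Afterward, every robot has a view of radius $R$.*

*Proof.* By *flooding* we mean that, in each round, all robots pass everything they know to the adjacent robots.

*Radius $5s_0$.* Two robots within distance $5s_0\le c^*$ lie in the same block of the scaled configuration, or in blocks that share a side or a corner. Let every robot step east if the cell to its east is empty and the cell to its north or south is empty. Its west neighbor follows it, after being notified.

This step moves robots only at convex corners of the silhouette. It is collision-free and stable, and it joins any two blocks that met only at a corner. Robots that started within distance $5s_0$ are now joined by a path of length $O(s_0)$. Flood for $O(s_0)$ rounds, and undo the step.

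*From radius $5s$ to radius $10s$, for $s=s_0,2s_0,\dots$* If the extent is at most $s$, all robots recognize this and already know the whole instance.

Otherwise, execute Lemma 13, with $\mathcal A$ the set of tiles that meet $C_s$. A robot's trajectory depends only on the tiles within four neighbor steps of its start tile, and these lie within its view. From now on, each tile is empty or framed between operations. Standard silhouettes have graph diameter $O(s)$. So $O(s)$ rounds of flooding tell each robot the contents of its tile and which neighbors are empty, which suffices to plan a handover into an empty neighbor.

For $i=1,\dots,15$, every occupied tile whose neighbor at offset $u$ is empty hands $128(16-i)s$ robots to that neighbor. For $i=1$, the donors have at least $\mu s$ robots. For $i>1$, they were first occupied in the previous iteration, and have $128(17-i)s$ robots. So every occupied tile keeps at least $128s$ robots.

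Repeat this with offset $v$ and amounts $8(16-i)s$. Every occupied tile keeps at least $8s$ robots. Now the tile $A+iu+jv$ is framed for all $A\in\mathcal A$ and $0\le i,j\le15$.

Consider two robots that start within distance $10s$. Their start tiles differ by less than $11s$ in each coordinate, and hence by $iu+jv$ with $|j|\le10$ and $|i|\le15$. The two parallelograms of framed tiles grown from these start tiles therefore intersect. So the two robots are now joined by a path of length $O(s)$ in the swarm.

Flood for $O(s)$ rounds, which gives every robot a view of radius $10s$. Then all robots retrace their moves in reverse order.

Each doubling takes a fixed number $O(s)$ of rounds, so the total is $O(R)$. ∎

**Theorem 17.** *Let $d\ge2$ and $w\ge c^*$. Over all connected instances of scale at least $c^*$, diameter at most $d$, and thickness at most $w$, the optimal worst-case makespan of a contact protocol with stable schedules is $\Theta(d+w)$. The upper bound is deterministic. The lower bound also holds for the expected makespan of randomized, collision-free protocols that may disconnect the swarm.*

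*Proof.* For the upper bound, run Lemma 16 and then Theorem 12. For the lower bound, take a solid $w\times w$ square. Translating it by $d$ requires $d$ rounds, and Theorem 5 gives $\Omega(w)$. ∎

Since $w\le\sqrt n$, the worst-case stretch of contact protocols for scaled swarms of known diameter is $\Theta(\sqrt n)$.

## 6 Conclusions and further considerations

The cost of decentralization is an additive term proportional to the thickness of the swarm. Where empty cells are near, they absorb the errors of local rounding, and constant stretch is possible. Where there are none, robots must coordinate over long distances, however close their targets are.

### 6.1 Swarms without connectivity

Our lower bounds do not use connectivity. If it is not required, the upper bound needs no scale.

**Corollary 18.** *Without the connectivity constraint, view radius $O(d+w)$ suffices for makespan $O(d)$ on all instances of diameter at most $d$ and thickness at most $w$.*

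*Proof.* Choose $s$ and $\mathcal A$ as in Phase 1, regardless of the extent. Let $\sigma(\rho)$ and $\tau(\rho)$ be the tiles of the start and the target of $\rho$.

If fewer than $\mu s$ robots both start and end in an active tile, add $\mu s$ imaginary robots that do. Both loads of this tile are then at most $4ds+2\mu s\le s^2/2$. So (2) holds, which gives the two numbered claims of Lemma 14, and all active tiles are settled.

Frame each active tile by Lemma 1, run Phases 3 and 4, and finish within each tile by Lemma 1. No handovers occur, so no step requires a connected swarm. ∎

### 6.2 Weaker assumptions

Theorem 17 needs some condition on scale, because a line of robots can require $\Omega(\sqrt n)$ steps with $d=w=1$ even under central control [9]. Our constant $c^*$ is very large, and we do not know whether the theorem holds for scale $2$. We also leave open whether its bound can be achieved with short messages, or without knowing bounds on $d$ and $w$.

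### 6.3 Known silhouettes

If all robots know the exact position of a solid square in the open plane, they can move empty cells inward without communicating. Theorem 8 still gives a lower bound of $\Omega(n^{1/8})$ rounds for contact protocols in this setting. We have not proved a matching upper bound.
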